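\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\FF}{\overline F}
\newcommand{\X}{\overline X}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\dlog}{dlog}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
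\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{remas}[theo]{Remarks}
\newtheorem{exemple}[theo]{Example}

\begin{document}

\title[Galois descent on the second Chow group]{Galois descent on the second Chow group: a general exact sequence and an obstruction in degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene related Galois descent for cycles of codimension~2 to the third unramified cohomology group by a five-term exact sequence, under three geometric hypotheses and an arithmetic one. We establish a sequence valid for every smooth projective variety over a perfect field, and we find the exact range of the original sequence in characteristic zero. It holds for all geometrically rational $F$-varieties if and only if $H^4(F,\Q/\Z(2))=0$, and it can fail for a product of two conics. We also treat separably rationally connected varieties over imperfect fields, and we prove the converse of the criterion for universal triviality by universal cycles.
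\end{abstract}

\maketitle

Let $F$ be a field, $\FF$ a separable closure, and $G=\Gal(\FF/F)$. The characteristic is zero unless we say otherwise. An \emph{$F$-variety} is always smooth, projective and geometrically integral. For such a variety $X$ we put $\X=X\times_F\FF$. We abbreviate $H^i(F,\Q/\Z(2))$ to $H^i(F)$ and $H^3_{nr}(X,\Q/\Z(2))$ to $H^3_{nr}(X)$, and we put
$$S=\Pic(\X)\otimes\FF^\times,\qquad \cH(X)=\Ker[H^3_{nr}(X)/H^3(F)\to H^3_{nr}(\X)].$$

The birational invariant $\cH(X)$ is tied to the kernel and cokernel of
$$\xi\colon CH^2(X)\to CH^2(\X)^G.$$
Building on \cite{CTR} and on Kahn's paper \cite{K96}, Colliot-Th\'el\`ene \cite[Thm.~4.1]{CT} obtained an exact sequence
\begin{equation}\tag{$*$}\label{star}
\Ker\xi\xrightarrow{\alpha}H^1(G,S)\to\cH(X)\to\Coker\xi\xrightarrow{\beta}H^2(G,S)
\end{equation}
under four hypotheses:

(i) $CH_0(X_\Omega)=\Z$ over a universal domain $\Omega$;

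(ii) $\Pic(\X)$ is torsion-free;

(iii) $H^3(\X,\Z_\ell)$ is torsion-free for all $\ell$;

(iv) $X(F)\neq\emptyset$ or $\cd(F)\leq3$.

\smallskip

Our first result needs none of them. We replace $S$ by the complex of Galois modules
$$\cS=\tau_{\leq0}\big((\tau_{\geq1}R\Gamma(\X,\Gm))[1]\Lt\FF^\times\big),$$
which is built from $\Pic(\X)$ and $\Br(\X)$. The absence of a rational point is measured by the group
$$\Am(X)=\Ker[H^4(F)=\bH^5(F,\Z(2))\to\bH^5(X,\Z(2))].$$

\begin{theoA}
For every $F$-variety $X$ there are a group $\cM(X)$ and exact sequences
$$\Ker\xi\to H^1(G,\cS)/R(X)\to\cM(X)\to\Coker\xi\to H^2(G,\cS),$$
$$0\to\cH(X)\to\cM(X)\to\Am(X).$$
The subgroup $R(X)$ is divisible, comes from the indecomposable part of $H^1(\X,\K_2)$, and is zero if $H^2(X,\cO_X)=0$. The group $\Am(X)$ is zero if $X$ has a zero-cycle of degree $1$. The map $\cM(X)\to\Am(X)$ is onto if $H^3_{nr}(\X)=0$.
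\end{theoA}

This is Theorem \ref{main} together with Proposition \ref{MH}. One may ask whether the modifications are really needed, and in particular whether (iv) can simply be dropped from the original statement. Our second result (Theorems \ref{geom} and \ref{fields}) gives the answer.

\begin{theoB}
\emph{(1)} Fix $X$. There is an exact sequence \eqref{star} for $X_K$, for every extension $K/F$ with $X(K)\neq\emptyset$, if and only if $\Pic(\X)$ is torsion-free and $\Br(\X)=0$.

\emph{(2)} Fix $F$. The exact sequence \eqref{star}, with its natural maps, holds for all geometrically rational $F$-varieties if and only if $H^4(F)=0$. It then holds for all $X$ with $\Pic(\X)$ torsion-free and $\Br(\X)=0$.
\end{theoB}

Here is the closest earlier work. Over fields of cohomological dimension at most 1 there are sequences for arbitrary varieties in \cite{CTV, CTK}; over finite fields they are explicit and include the $p$-part. Torsion is allowed in the results of Kahn \cite{K17} and Sato--Yamazaki \cite[Thm.~6.1]{SY}, which concern surfaces with trivial $CH_0$ that come from an algebraically closed field. The sufficiency of $H^4(F)=0$ in place of (iv) is implicit in \cite[\S2.2]{CT}, where the kernel $\Am(X)$ occurs as a possible error term. For geometrically cellular varieties the relevant differentials also occur in \cite{K99}. What we add on this point is that the error term is nonzero for some variety as soon as $H^4(F)\neq0$. The notation $\Am$ follows the higher Amitsur groups of \cite{STZ}, which have coefficients in tori, and the equivariant degree 4 group of \cite[\S5]{KT}. The comparison of weights 1 and 2 in \S\ref{secS} is a derived, Galois equivariant form of an idea of Kahn \cite{K16}.

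\medskip

The paper is organized as follows.

In \S\ref{secrap} we recall what we need from motivic cohomology and carry out the formal part of the descent. In \S\ref{secS} we study the complex $\cS$. In \S\ref{secmain} we prove Theorems A and B(1).

In \S\ref{secnopoint} we prove Theorem B(2). We give a product of two conics for which no choice of maps makes \eqref{star} exact, and a quartic threefold for which \eqref{star} fails although $\Pic(X)=\Pic(\X)=\Z$. We also show that every class in $H^4(F)$ is an obstruction for some geometrically rational variety.

In \S\ref{secC} we characterize the complex varieties whose group $H^3_{nr}$ is universally trivial. This gives the converse asked for in \cite[Rem.~5.5]{CT}, without the additional hypotheses of Voisin's theorem \cite{V}.

In \S\ref{secp} we extend the general sequence, $p$-torsion included, to all varieties over a perfect field of characteristic $p$, and to separably rationally connected varieties over any field.

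\medskip

Three things are not done here. Over an imperfect field, we do not treat the $p$-part for arbitrary varieties. We do not determine which subgroups of $H^4(F)$ are equal to some $\Am(X)$. Finally, our maps are the motivic ones of \cite[\S2.2]{CT}, and we do not compare them with the $K$-theoretic ones.

\section{Reminders and general properties}\label{secrap}

In this section the characteristic is arbitrary. We write $\Z(n)$ for the \'etale motivic complexes, $\bH^i$ for their hypercohomology, and $\Q/\Z(n)=\Z(n)\Lt\Q/\Z$. These complexes are bounded below up to complexes of $\Q$-vector spaces, so the usual formalism of descent applies. We use the following facts; for the first two see \cite[\S2]{K12} and \cite[\S1]{CTK}.

\smallskip

(P1) One has $\Z(1)=\Gm[-1]$. There are products $\Z(m)\Lt\Z(n)\to\Z(m+n)$. For $r$ invertible in $F$ one has $\Z(n)/r=\mu_r^{\otimes n}$, compatibly with products. In characteristic $p$ one has $\Z(n)/p^r=W_r\Omega^n_{\log}[-n]$.

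(P2) For $Y$ smooth over a field, $\bH^3(Y,\Z(2))=H^1(Y,\K_2)$, and there is an exact sequence
$$0\to CH^2(Y)\to\bH^4(Y,\Z(2))\to H^3_{nr}(Y)\to0.$$
Moreover $\bH^3(F,\Z(2))=0$, and $\bH^{i+1}(F,\Z(2))=H^i(F)$ for $i\geq3$.

(P3) For an $F$-variety $X$ and a prime $\ell$ invertible in $F$, one has $H^1(\X,\K_2)\otimes\Q_\ell/\Z_\ell=0$ \cite[Thm.~2.2]{CTR}.

(P4) For a field $K$, one has $\bH^n(K,\Z(n))=K^M_n(K)$ and $\bH^{n+1}(K,\Z(n))=0$. Hence $H^n(K,\mu_r^{\otimes n})$ is generated by symbols (Rost, Voevodsky \cite{Voe}).

\smallskip

Let $X$ be an $F$-variety. We regard $R\Gamma(\X,\Z(n))$ as a complex of discrete $G$-modules, and we write $H^i(G,-)$ also for hypercohomology. Cones are formed in the derived $\infty$-category, so they are functorial. Put
$$C_X(n)=\operatorname{Cone}[R\Gamma(\FF,\Z(n))\to R\Gamma(\X,\Z(n))],\qquad D=\tau_{\leq3}C_X(2).$$
For $q\geq3$ we have $H^q(C_X(2))=\bH^q(\X,\Z(2))$. With $\widetilde H^q=H^q(G,C_X(2))$, the definitions give exact sequences
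\begin{gather}
H^3(F)\to\bH^4(X,\Z(2))\to\widetilde H^4\to\Am(X)\to0,\label{eq1}\\
0\to H^4(G,D)\to\widetilde H^4\to\bH^4(\X,\Z(2))^G\xrightarrow{\partial}H^5(G,D)\to\widetilde H^5.\label{eq2}
\end{gather}
Let $E\subset\widetilde H^4$ be the inverse image of $CH^2(\X)^G$. We define
$$\cM(X)=\Coker[CH^2(X)\to E].$$
This group plays the role of the group $\mathcal N(X)$ of \cite[\S1]{CT}.

Concretely, $u\in H^4(F)$ lies in $\Am(X)$ if and only if its image in $H^4(X,\Q/\Z(2))$ comes from $CH^2(X)\otimes\Q/\Z$. A morphism $Y\to X$ gives an inclusion $\Am(X)\subset\Am(Y)$. For a finite extension $L/F$, corestriction commutes with pullback to $X$, so
\begin{equation}\label{eqcores}
\cores_{L/F}\Am(X_L)\subset\Am(X).
\end{equation}

\begin{prop}\label{MH}
There is an exact sequence
$$0\to\cH(X)\to\cM(X)\to\Am(X),$$
whose last map is onto if $H^3_{nr}(\X)=0$. The degree of any closed point of $X$ kills $\Am(X)$ and $\Ker[H^3(F)\to H^3_{nr}(X)]$.
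\end{prop}

\begin{proof}
Let $E_0\subset\bH^4(X,\Z(2))$ be the inverse image of $CH^2(\X)$. By \eqref{eq1}, the sequence $H^3(F)\to E_0\to E\to\Am(X)$ is exact. By (P2), the quotient $E_0/CH^2(X)$ is the kernel of $H^3_{nr}(X)\to H^3_{nr}(\X)$. Dividing by $CH^2(X)$ gives the sequence. If $H^3_{nr}(\X)=0$, then $E=\widetilde H^4$, which maps onto $\Am(X)$. For the last assertion, restrict to the closed point and corestrict.
\end{proof}

\begin{prop}\label{formal}
There is an exact sequence
\begin{multline*}
\Ker[H^3(F)\to H^3_{nr}(X)]\to\Ker\xi\to H^4(G,D)\\
\to\cM(X)\to\Coker\xi\xrightarrow{\partial}H^5(G,D).
\end{multline*}
\end{prop}

\begin{proof}
Let $Z$ be the kernel of $\partial$ on $CH^2(\X)^G$, and consider the maps
$$CH^2(X)\xrightarrow{f}E\xrightarrow{g}Z.$$
By \eqref{eq2}, the map $g$ is onto, with kernel $H^4(G,D)$. The kernel--cokernel sequence of $g\circ f$ is
$$0\to\Ker f\to\Ker\xi\to H^4(G,D)\to\cM(X)\to Z/\xi(CH^2(X))\to0.$$
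Its last term is the kernel of $\partial$ on $\Coker\xi$. By \eqref{eq1}, $\Ker f$ is the intersection of $CH^2(X)$ with the image of $H^3(F)$ in $\bH^4(X,\Z(2))$. By (P2), this is the image of $\Ker[H^3(F)\to H^3_{nr}(X)]$.
\end{proof}

The resulting map $\cH(X)\to\Coker\xi$ is the one given by the snake lemma applied to (P2). The composite of $\partial$ with $H^5(G,D)\to H^2(G,H^1(\X,\K_2))$ is, up to sign, the differential $d_2$ of the Hochschild--Serre spectral sequence. These are the maps of \cite[\S2.2]{CT}.

\section{The complex of Galois modules $\cS$}\label{secS}

\subsection{Comparison of weights one and two}
The characteristic is still arbitrary. Since $H^0(\X,\Gm)=\FF^\times$, we have $C_X(1)=(\tau_{\geq1}R\Gamma(\X,\Gm))[-1]$. The complex $\cS=\cS_X$ of the introduction therefore satisfies
$$\cS[-3]=\tau_{\leq3}\big(C_X(1)\Lt\FF^\times[-1]\big).$$
By the universal coefficient formula, its cohomology lies in degrees $-1$ and $0$. We have $H^{-1}(\cS)=\Tor(\Pic(\X),\FF^\times)$ and an exact sequence
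\begin{equation}\label{eqS}
0\to S\to H^0(\cS)\to\Tor(\Br(\X),\FF^\times)\to0.
\end{equation}
The product induces a morphism $C_X(1)\Lt\FF^\times[-1]\to C_X(2)$. Truncating it, we get a morphism, functorial in $X$,
$$\mu\colon\cS[-3]\to D.$$

\begin{lem}\label{trunc}
Let $\ell$ be a prime and $K$ a complex with $H^3(K)\otimes\Q_\ell/\Z_\ell=0$. Then the natural map identifies $(\tau_{\leq3}K)\Lt\Q_\ell/\Z_\ell$ with $\tau_{\leq2}(K\Lt\Q_\ell/\Z_\ell)$.
\end{lem}

\begin{proof}
Compare, for $K$ and for $\tau_{\leq3}K$, the exact sequences
$$0\to H^i(K)\otimes\Q_\ell/\Z_\ell\to H^i(K\Lt\Q_\ell/\Z_\ell)\to H^{i+1}(K)\{\ell\}\to0.$$
They agree for $i\leq2$. For $\tau_{\leq3}K$ the outer terms vanish when $i\geq3$.
\end{proof}

\begin{prop}\label{cone}
For every prime $\ell$ invertible in $F$, the cohomology groups of the cone of $\mu$ are uniquely $\ell$-divisible.
\end{prop}

\begin{proof}
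Modulo $r=\ell^n$, the product is the isomorphism
$$R\Gamma(\X,\mu_r)\otimes_{\Z/r}\mu_r\to R\Gamma(\X,\mu_r^{\otimes2}),$$
and likewise over $\FF$. So $C_X(1)\Lt\FF^\times[-1]\to C_X(2)$ becomes an isomorphism after applying $\Lt\Q_\ell/\Z_\ell$. Both complexes satisfy the hypothesis of Lemma \ref{trunc}. For the target this is (P3). For the source, \eqref{eqS} shows that $H^3$ is an extension of a torsion group by an $\ell$-divisible group. Hence $\mu\Lt\Q_\ell/\Z_\ell$ is an isomorphism. This means that the cone $V$ of $\mu$ is isomorphic to $V\otimes\Z[1/\ell]$.
\end{proof}

\begin{lem}\label{replace}
Let $\mathcal T$ be a complex of $G$-modules with no cohomology in positive degrees. Let $\mathcal T[-3]\to D$ be a morphism whose cone $V$ has uniquely divisible cohomology. Then $H^2(G,\mathcal T)\simeq H^5(G,D)$, and there is an exact sequence
$$H^3(V)^G\to H^1(G,\mathcal T)\to H^4(G,D)\to0.$$
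\end{lem}

\begin{proof}
Taking invariants is exact on discrete $\Q[G]$-modules. Thus $H^q(G,V)=H^q(V)^G$, and this group vanishes for $q\geq4$.
\end{proof}

\subsection{The group $R(X)$}
We return to characteristic zero. By Proposition \ref{cone}, Lemma \ref{replace} applies to $\mu$. Put
$$I(\X)=\Coker[S\to H^1(\X,\K_2)].$$
This is the group of indecomposable classes. By \eqref{eqS}, the uniquely divisible group $H^3(V)$ is the quotient of $I(\X)$ by a torsion subgroup, so it is $I(\X)\otimes\Q$. We define
$$R(X)=\operatorname{Im}[(I(\X)\otimes\Q)^G\to H^1(G,\cS)].$$
This group is divisible, and it is the kernel of $H^1(G,\cS)\to H^4(G,D)$.

\begin{prop}\label{Rzero}
If $H^2(X,\cO_X)=0$, then $R(X)=0$.
\end{prop}

\begin{proof}
We may assume $\dim X\geq1$. Put $N=\NS(\X)$. We first show that the map
\begin{equation}\label{eqPic0}
H^1(G,\Pic^0(\X)\Lt\FF^\times)\to H^1(G,\cS_X)
\end{equation}
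has kernel and cokernel of finite exponent.

The hypothesis implies that $\Br(\X)$ is finite. So the cone of $\Pic(\X)\Lt\FF^\times\to\cS_X$ is a finite module, and we may replace $\cS_X$ by $\Pic(\X)\Lt\FF^\times$. The group $H^1(G,N\Lt\FF^\times)$ has finite exponent: the torsion of $N$ is finite, and for the lattice $N/N_{tors}$ one uses Hilbert's Theorem 90 and corestriction. This deals with the cokernel. Now choose a section of $\Pic(\X)\to N/N_{tors}$. It has finitely many Galois conjugates. Their sum, multiplied by the order of $N_{tors}$, gives a $G$-map $N\to\Pic(\X)$ which lifts multiplication by some $m>0$. So $m$ kills the boundary map from $H^0(G,N\Lt\FF^\times)$, and this deals with the kernel.

Let $Y\subset X$ be a smooth curve cut out by hyperplane sections. The statement on \eqref{eqPic0} also holds for $Y$. The map $\Pic^0_X\to\Pic^0_Y$ has finite kernel, so by Poincar\'e reducibility it has a left inverse up to multiplication by an integer. Consequently the kernel of
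$$H^1(G,\cS_X)\to H^1(G,\cS_Y)$$
has finite exponent. The Gersten complex shows that $I(\overline Y)=0$, so $R(Y)=0$. By functoriality, the divisible group $R(X)$ lies in this kernel. It is therefore zero.
\end{proof}

\section{Arbitrary varieties over a non-closed field}\label{secmain}

\begin{theo}\label{main}
For every $F$-variety $X$ there is an exact sequence
\begin{multline}\label{eqmain}
\Ker[H^3(F)\to H^3_{nr}(X)]\to\Ker\xi\xrightarrow{\alpha}H^1(G,\cS)/R(X)\\
\to\cM(X)\to\Coker\xi\xrightarrow{\beta}H^2(G,\cS).
\end{multline}

\emph{(a)} If $H^2(X,\cO_X)=0$, then $R(X)=0$.

\emph{(b)} If $X$ has a zero-cycle of degree $1$, or if $H^4(F)=0$, then $\cM(X)=\cH(X)$.

\emph{(c)} If $X$ has a zero-cycle of degree $1$, or if $H^3(F)=0$, then $\alpha$ is injective.
\end{theo}

\begin{proof}
Proposition \ref{cone} and Lemma \ref{replace} give $H^4(G,D)=H^1(G,\cS)/R(X)$ and $H^5(G,D)=H^2(G,\cS)$. Substitute these in Proposition \ref{formal}. Assertion (a) is Proposition \ref{Rzero}. Assertions (b) and (c) follow from Proposition \ref{MH}.
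\end{proof}

\begin{cor}\label{corS}
Assume that $\Pic(\X)$ is torsion-free and that $\Br(\X)=0$.

\emph{(a)} If $\Am(X)=0$, one has the exact sequence \eqref{star}.

\emph{(b)} If $H^1(G,S)=0$ and $H^3_{nr}(\X)=0$, there is an exact sequence
$$0\to\cH(X)\to\Ker\beta\to\Am(X)\to0.$$
In this case \eqref{star} is a complex whose homology at $\Coker\xi$ is $\Am(X)$.
\end{cor}

\begin{proof}
Here $\cS=S$. The vanishing of $\Br(\X)$ forces the Picard number to equal $b_2$, so $H^2(X,\cO_X)=0$. Apply Theorem \ref{main} and Proposition \ref{MH}.
\end{proof}

\begin{remas}
(a) Hypotheses (i) and (iii) imply $\Br(\X)=0$, and (iv) implies $\Am(X)=0$. So we recover \cite[Thm.~4.1]{CT}. The corollary also applies to varieties for which (i) fails, such as smooth complete intersections of dimension at least 3 and of large degree.

(b) Suppose that $\X$ is rationally connected. Then $R(X)=0$, and $\cS$ is a single Galois module, an extension of the finite module $\Br(\X)(1)$ by the torus $S$. This covers, for instance, all forms of the Artin--Mumford threefolds.
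\end{remas}

We now show that the two geometric hypotheses of the corollary are necessary.

\begin{lem}\label{symbols}
Let $Y$ be a variety over an algebraically closed field $k$, and let $K=k(s,t)$. If $\cH(Y_K)=0$, then $\Pic(Y)$ is torsion-free and $\Br(Y)=0$.
\end{lem}

\begin{proof}
Let $b\in H^2(Y,\mu_n)$ and $\chi\in H^1(Y,\Z/n)$. The classes $b\cup(t)$ and $\chi\cup(s)\cup(t)$ lie in $H^3(Y_K,\mu_n^{\otimes2})$ and vanish over $\overline K$. Since $H^3(K)=0$ and $\cH(Y_K)=0$, their images in $H^3(k(Y)(s,t))$ are zero. The residue of the first class at $t=0$ shows that $b$ vanishes in $\Br(k(Y)(s))$, hence in $\Br(Y)$. The iterated residue of the second shows that $\chi$ vanishes in $H^1(k(Y),\Q/\Z)$, hence $\chi=0$. Thus $\Br(Y)[n]=0$ and $\Pic(Y)[n]=0$ for all $n$.
\end{proof}

\begin{theo}\label{geom}
For an $F$-variety $X$ the following are equivalent.

\emph{(a)} $\Pic(\X)$ is torsion-free and $\Br(\X)=0$.

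\emph{(b)} For every extension $K/F$ with $X(K)\neq\emptyset$, there is an exact sequence \eqref{star} for $X_K$.

\emph{(c)} For $K=\FF(s,t)$, some choice of maps makes \eqref{star} exact for $X_K$.
\end{theo}

\begin{proof}
Corollary \ref{corS} shows that (a) implies (b), and (b) implies (c). Assume (c). By rigidity \cite{Le}, the maps $CH^i(\X)\to CH^i(X_{\overline K})$ are injective with uniquely divisible cokernel.

For $i=1$, this shows that $\Pic(X_{\overline K})\otimes\overline K^\times$ is an extension of a uniquely divisible module by $(\Pic(\X)/\mathrm{tors})\otimes\overline K^\times$. The latter is a filtered union of groups of points of split tori. So the second term of \eqref{star} vanishes for $X_K$.

For $i=2$, let $z\in CH^2(X_{\overline K})$ be Galois invariant. A positive multiple of $z$ comes from $CH^2(X_K)=CH^2(\X)$, hence so does $z$. So the fourth term of \eqref{star} vanishes too.

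Therefore $\cH(X_K)=0$, and Lemma \ref{symbols} gives (a).
\end{proof}

\section{Varieties without a rational point}\label{secnopoint}

\subsection{Products of Severi--Brauer varieties}

\begin{lem}\label{cup}
Let $a,b\in H^2(F,\mu_n)$ be classes which vanish in $\Br(X)$. Then the image of $a\cup b$ in $H^4(F)$ lies in $\Am(X)$.
\end{lem}

\begin{proof}
On $X$, the classes $a$ and $b$ are reductions modulo $n$ of elements of $\Pic(X)=\bH^2(X,\Z(1))$. So $a\cup b$ is the reduction of an element of $\bH^4(X,\Z(2))$, and its boundary in $\bH^5(X,\Z(2))$ is zero.
\end{proof}

\begin{theo}\label{fields}
For a field $F$ the following are equivalent.

\emph{(a)} $H^4(F,\Q/\Z(2))=0$.

\emph{(b)} $\cH(X)=\cM(X)$ for every $F$-variety $X$.

\emph{(c)} The complex $\cH(X)\to\Coker\xi\to H^2(G,S)$ is exact for every $F$-form $X$ of a product of projective spaces.

When they hold, \eqref{star} is exact for every $X$ with $\Pic(\X)$ torsion-free and $\Br(\X)=0$.
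\end{theo}

\begin{proof}
Theorem \ref{main} and Corollary \ref{corS} give (a)$\Rightarrow$(b)$\Rightarrow$(c) and the last assertion.

Suppose that $H^4(F)$ contains an element $u$ of prime order $\ell$. It comes from $H^4(F,\mu_\ell^{\otimes2})$. The degree of $L=F(\mu_\ell)$ over $F$ is prime to $\ell$, so $u$ is a corestriction from $H^4(L,\mu_\ell^{\otimes2})$. By (P4) we can write
$$u=\cores_{L/F}\Big(\sum_i a_i\cup b_i\Big),\qquad a_i,b_i\in H^2(L,\mu_\ell).$$
Let $Y$ be a product of Severi--Brauer varieties over $L$ with classes the $a_i$ and the $b_i$. Let $X=R_{L/F}Y$ be its Weil restriction. There is a morphism $X_L\to Y$, so all the $a_i$ and $b_i$ vanish in $\Br(X_L)$. By Lemma \ref{cup} and \eqref{eqcores}, we have $u\in\Am(X)$.

The variety $\X$ is a product of projective spaces, and $\Pic(\X)$ is a permutation module. Hence $H^3_{nr}(\X)=0$ and $H^1(G,S)=0$. By Corollary \ref{corS}(b), condition (c) fails.
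\end{proof}

\begin{rema}
Condition (a) holds if $\cd(F(\sqrt{-1}))\leq3$. This includes all number fields and the function fields of real varieties of dimension at most 3.

Indeed, $H^4(F)$ is then killed by 2, so each of its elements comes from some $x\in H^4(F,\Z/2)$. Since $x$ vanishes over $F(\sqrt{-1})$, we have $x=(-1)\cup y$. By (P4), the class $y$ lifts to $H^3(F,\mu_4^{\otimes3})$. The class $(-1)$ vanishes in $H^1(F,\mu_4^{\otimes-1})\simeq F^\times/F^{\times4}$, where its image is $(-1)^2$. So $x$ vanishes in $H^4(F,\mu_4^{\otimes2})$.
\end{rema}

In the simplest case the groups involved can be computed.

\begin{prop}\label{conics}
Let $C_1,C_2$ be conics with classes $a_1,a_2\in H^2(F,\mu_2)$, and let $X=C_1\times C_2$. Assume that the image $u$ of $a_1\cup a_2$ in $H^4(F)$ is not zero. Then
$$\cH(X)=0,\qquad\Coker\xi=\Z/4,\qquad\Ker\beta\simeq\Am(X)=\{0,u\}.$$
\end{prop}

\begin{proof}
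Corollary \ref{corS}(b) applies to $X$ and to any conic $C$, over any field. Since $CH^2(\overline C)=0$, it gives $\cH(C)=0$ and $\Am(C)=0$.

Let $K=F(C_1)$. If $K$ split $a_2$, Lemma \ref{cup} would give $u\in\Am(C_1)=0$. So $C_{2,K}$ has no rational point, and $X_K\simeq\mathbf P^1_K\times C_{2,K}$ has no zero-cycle of degree 1. We have $\cH(X_K)=\cH(C_{2,K})=0$ and $\Am(X_K)\subset\Am(C_{2,K})=0$. Hence $\beta$ is injective for $X_K$, and it does not kill the class of a geometric point. By functoriality in the base field, $\beta\neq0$ for $X$.

Now $CH^2(\X)=\Z$, and $X$ has a zero-cycle of degree 4. So $\Coker\xi$ is cyclic of order dividing 4. Its proper subgroup $\Ker\beta$ maps onto $\Am(X)$, with kernel $\cH(X)$. By Lemma \ref{cup}, $\Am(X)$ contains $u\neq0$. All the assertions follow.
\end{proof}

\begin{exemple}
Take $a_1=(t_1,t_2)$ and $a_2=(t_3,t_4)$. Over $\C(t_1,\dots,t_4)$, the iterated residue of $u$ is the element of order 2 of $\Q/\Z(-2)$. So \eqref{star} fails for a del Pezzo surface of degree 8 over a field of cohomological dimension 4.

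The same residue shows that $u\neq0$ over $F=\mathbb R((t_1))\cdots((t_4))$. The group $\Br(F)$ is killed by 2. This follows by induction from the formulas, valid for a formally real field $k$,
\begin{gather*}
\Br(k((t)))=\Br(k)\oplus H^1(k,\Q/\Z),\\
H^1(k((t)),\Q/\Z)=H^1(k,\Q/\Z)\oplus\Z/2.
\end{gather*}
The last three terms of \eqref{star} are then $0$, $\Z/4$ and $\Br(F)^2$. No choice of maps makes the sequence exact.
\end{exemple}

\subsection{Quartic threefolds}
In the examples above, $\Pic(X)\to\Pic(\X)^G$ is not onto, at least over a finite extension. One might hope to replace (iv) by a condition on line bundles, such as the existence of a universal torsor. The next proposition rules this out.

\begin{prop}
Let $a_1,\dots,a_4\in F^\times$, and let $X\subset\mathbf P^4_F$ be given by
$$x_0^4=a_1x_1^4+a_2x_2^4+a_3x_3^4+a_4x_4^4.$$
The symbol $(a_1,a_2,a_3,a_4)$ vanishes in $H^4(X,\Z/2)$. If its image in $H^4(F)$ is not zero, then \eqref{star} is not exact, although $\Pic(X)=\Pic(\X)=\Z$ and \emph{(i), (ii), (iii)} hold.
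\end{prop}

\begin{proof}
We use the Stiefel--Whitney classes of quadratic bundles in \'etale cohomology modulo 2 \cite{EKV}. The total class $w$ is multiplicative and vanishes in degrees above the rank. One has $w(\langle a\rangle)=1+(a)$. The hyperbolic plane on a line bundle $\mathcal L$ has $w=1+(-1)+c_1(\mathcal L)$ \cite[\S5]{EKV}.

The vector $(x_0^2,\dots,x_4^2)$ spans an isotropic subbundle $\mathcal L=\cO_X(-2)$ of the constant quadratic bundle $q=\langle-1,a_1,\dots,a_4\rangle$. Let $X'\to X$ be a torsor under a vector bundle with $X'$ affine (Jouanolou). It has the same cohomology as $X$. On $X'$, the bundle $q$ is the orthogonal sum of the hyperbolic plane on $\mathcal L$ and a bundle $q'$ of rank 3. Since $c_1(\mathcal L)=0$ modulo 2, we get
$$w(q')=\prod_{i=1}^4(1+(a_i)).$$
Hence $(a_1,a_2,a_3,a_4)=w_4(q')=0$.

Properties (i), (ii), (iii) and $H^3_{nr}(\X)=0$ hold for smooth quartic threefolds \cite[Thm.~5.6]{CT}. As $S=\FF^\times$, Corollary \ref{corS}(b) applies.
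\end{proof}

\subsection{Torsors under tori}
The proof of Theorem \ref{fields} realizes the classes of prime order as obstructions. Norm equations give all classes.

\begin{lem}\label{norm}
Let $L/F$ be a finite Galois extension with group $\Gamma$. Let $\eta\in H^3(F,\Gm)=\bH^4(F,\Z(1))$ be inflated from $H^3(\Gamma,L^\times)$. If $t\in F^\times$ is a norm from $L(X)$ to $F(X)$, then $\eta\cup t\in\Am(X)$.
\end{lem}

\begin{proof}
Write $t=N(f)$. The divisor of $f$ has norm zero. As $\Div(X_L)$ is a permutation module, $\hat H^{-1}(\Gamma,\Div(X_L))=0$, and so $\operatorname{div}(f)=\sum_{\sigma\in\Gamma}(1-\sigma)Z_\sigma$ for some divisors $Z_\sigma$. Consider the complex of free $\Z[\Gamma]$-modules, in degrees 0 and 1,
$$P=\Big[\Z[\Gamma]\to\bigoplus_\sigma\Z[\Gamma]e_\sigma\Big],\qquad1\mapsto\sum_\sigma(1-\sigma)e_\sigma.$$
The norm element of $\Z[\Gamma]$ defines a morphism $\Z\to P$. The assignments $1\mapsto f$ and $e_\sigma\mapsto Z_\sigma$ define a morphism
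$$P\to[\FF(X)^\times\to\Div(\X)]=\tau_{\leq1}R\Gamma(\X,\Gm).$$
The composite sends $1$ to $t$. So the morphism $\FF^\times\to R\Gamma(\X,\Z(2))[2]$ given by the product with $t$ factors through $P\otimes\FF^\times$. The image of $\eta$ in $H^3(G,P\otimes\FF^\times)$ is inflated from $H^3(\Gamma,P\otimes L^\times)$. This last group is zero, because the two terms of $P\otimes L^\times$ are induced modules.
\end{proof}

\begin{theo}\label{tori}
Every finite subgroup of $H^4(F)$ is contained in $\Am(X)=\cM(X)/\cH(X)$ for some smooth projective compactification $X$ of a torsor under an $F$-torus.
\end{theo}

\begin{proof}
Let $n$ be a prime power. The group $G$ acts on $M=\mu_n^{\otimes-2}$ through a subgroup $\Gamma$ of the squares of $(\Z/n)^\times$. So $\Gamma$ is cyclic, also when $n$ is even. Choose an exact sequence $0\to Q\to P\to M\to0$ of $\Gamma$-modules, with $P$ a permutation lattice and $P^{\Gamma'}\to M^{\Gamma'}$ onto for all subgroups $\Gamma'$. Then $H^1(\Gamma',Q)=0$ for all $\Gamma'$. Since $\Gamma$ is cyclic, a theorem of Endo and Miyata \cite[Prop.~2]{CTS} shows that $Q$ is a direct summand of a permutation lattice. By (P4) and Shapiro's lemma, $\bH^5(F,Q\otimes\Z(4))=0$. Hence the map
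$$\bH^4(F,P\otimes\Z(4))\to\bH^4(F,M\Lt\Z(4))=H^4(F,\mu_n^{\otimes2})$$
is onto. By (P4) again, the target is generated by classes
$$\cores_{K/F}\big(m\cup(x_1,x_2,x_3,t)\big),$$
with $K/F$ finite, $m\in H^0(K,M)$ and $x_i,t\in K^\times$. Let $\eta\in H^3(K,\Gm)$ be the image of $m\cup(x_1,x_2,x_3)\in H^3(K,\mu_n)$. The image of the displayed class in $H^4(F)$ is $\pm\cores_{K/F}(\eta\cup t)$.

A finite subgroup of $H^4(F)$ thus lies in the span of finitely many classes $\cores_{K_j/F}(\eta_j\cup t_j)$. Choose finite Galois extensions $L_j/K_j$ such that $\eta_j$ is inflated from $H^3(\Gal(L_j/K_j),L_j^\times)$. Let $U_j$ be the torsor over $K_j$ with equation $N_{L_j/K_j}(x)=t_j$, and let $X$ be a smooth projective compactification of $\prod_jR_{K_j/F}U_j$. Then $U_j$ has a $K_j(X)$-point. Lemma \ref{norm} over $K_j$ and \eqref{eqcores} give the inclusion. The equality $\Am(X)=\cM(X)/\cH(X)$ holds by Proposition \ref{MH}, since $\X$ is rational.
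\end{proof}

\subsection{The map $\alpha$}
The condition on $F$ in Theorem \ref{main}(c) is also optimal. The mechanism is the familiar one that produces torsion in $CH^2$ of Pfister quadrics.

\begin{prop}
If $H^3(F)\neq0$, there is a geometrically rational $F$-variety with $H^1(G,S)=0$ and $\Ker\xi\neq0$.
\end{prop}

\begin{proof}
As in the proof of Theorem \ref{fields}, there is a nonzero class $u=\cores_{L/F}([A]\cup(c))$ in $H^3(F)$, with $A$ a cyclic algebra over $L=F(\mu_\ell)$. Let $U$ be the Weil restriction to $F$ of the hypersurface $\mathrm{Nrd}_A(x)=c$, and let $X$ be a smooth projective compactification of $U$. Over $L(X)$ the element $c$ is a reduced norm, so $u$ vanishes in $H^3(F(X))$.

Since $\overline U$ is a product of copies of $\mathrm{SL}_\ell$, the variety $\X$ is rational and the boundary divisors form a basis of $\Pic(\X)$. So $H^1(G,S)=0$. Moreover each element of $S^G$ is a family of constants on the boundary divisors of $X$, and so defines a class in $H^1(X,\K_2)$. The map $S\to H^1(\X,\K_2)$ is onto with uniquely divisible kernel \cite[Thm.~2.12, Prop.~2.15]{CTR}. Hence the first map is onto in the exact sequence of \cite[Prop.~2.2]{CT},
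$$H^1(X,\K_2)\to H^1(\X,\K_2)^G\to\Ker[H^3(F)\to H^3(F(X))]\to\Ker\xi.$$
So $u$ has nonzero image in $\Ker\xi$.
\end{proof}

\section{Varieties over the field of complex numbers}\label{secC}

\subsection{Vanishing of $\beta$}
For Fano hypersurfaces, \cite[Lemme 5.7]{CT} shows that $\beta=0$ by restricting to a line. Restriction to curves works in general.

\begin{theo}\label{beta}
Let $X$ be a $\C$-variety with $H^2(X,\cO_X)=0$. For every field $F\supset\C$, the $F$-variety $X_F$ gives an exact sequence
$$0\to\Ker\xi\to H^1(G,\cS)\to\cH(X_F)\to\Coker\xi\to0.$$
\end{theo}

\begin{proof}
By Theorem \ref{main} and \eqref{eq2}, it suffices to show that $H^5(G,D)\to\widetilde H^5$ is injective. Let $K_X$ be the reduced singular cochain complex of $X(\C)$ with coefficients in $\Z$. By proper base change and the comparison theorem,
$$C_{X_F}(2)\Lt\Q/\Z=K_X\Lt\Q/\Z(2),$$
functorially in $X$, with $G$ acting trivially on $K_X$.

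In the derived category of abelian groups, write $K_X=K'\oplus K''$, where $K'$ carries $H^1$, $H^2$ and the torsion of $H^3$, and $K''$ carries the rest. Let $r\colon K_X\to K'$ be the projection. By (P3) and Lemma \ref{trunc}, the complex $D\Lt\Q/\Z$ is identified with the summand $K'\Lt\Q/\Z(2)$. Since $H^q(G,D\otimes\Q)=0$ for $q\geq4$, we get
$$H^5(G,D)=H^4(G,K'\Lt\Q/\Z(2))\subset H^4(G,K_X\Lt\Q/\Z(2)).$$
An element $y$ of this subgroup which vanishes in $\widetilde H^5$ has the form $y=c(z)$, where $c$ is the natural map
$$H^4(G,C_{X_F}(2)\otimes\Q)=(CH^2(X_{\FF})\otimes\Q)^G\to H^4(G,K_X\Lt\Q/\Z(2)).$$

The space $H^2(X(\C),\Q)$ is spanned by divisor classes. So there are finitely many smooth projective curves $Y_j\to X$ such that $\rho\colon K_X\to\bigoplus_jK_{Y_j}$ is injective on rational cohomology in degrees 1 and 2. Then $r\otimes\Q$ factors through $\rho\otimes\Q$. These complexes are perfect, so $mr=g\circ\rho$ for some morphism $g$ and some $m>0$. A curve has no cycles of codimension 2, so $\rho\circ c=0$. Therefore
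$$y=r(y)=mr(c(z/m))=g\rho c(z/m)=0.\qedhere$$
\end{proof}

\subsection{Universal cycles of codimension 2}
Suppose that $CH_0(X)=\Z$. We recall the following from \cite[Prop.~5.1, D\'ef.~5.3]{CT}. The group $A^2(X)$ of algebraically trivial classes has an algebraic representative $B$. There are maps $\phi\colon A^2(X_F)\to B(F)$, functorial in $F$ and bijective when $F$ is algebraically closed. For $z\in CH^2(B\times X)$, the map $b\mapsto\phi(z_b-z_0)$ is a morphism $B\to B$. The cycle $z$ is \emph{universal} if this morphism is the identity.

\begin{theo}\label{univ}
Let $X$ be a $\C$-variety. One has $H^3(F)=H^3_{nr}(X_F)$ for all $F\supset\C$ if and only if the following two conditions hold.

\emph{(a)} $\Pic(X)$ is torsion-free, $\Br(X)=0$ and $H^3_{nr}(X)=0$.

\emph{(b)} The map $CH^2(X_F)\to CH^2(X_{\FF})^G$ is onto for all $F\supset\C$.

If $CH_0(X)=\Z$, then \emph{(b)} is equivalent to the existence of a universal cycle of codimension~$2$.
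\end{theo}

\begin{proof}
Condition (a) is necessary, by Lemma \ref{symbols} and the case $F=\C$. Assume (a). Then $\cS=S$ is a split torus, and $H^3_{nr}(X_{\FF})=0$ by \cite[Thm.~4.4.1]{CT95}. Theorem \ref{beta} gives $H^3_{nr}(X_F)/H^3(F)\simeq\Coker\xi$. This proves the first assertion.

Let $CH_0(X)=\Z$. That a universal cycle implies (b) is shown in the proof of \cite[Thm.~5.4]{CT}. Conversely, apply (b) to $F=\C(B)$. The generic point $\eta\in B(F)=A^2(X_{\FF})^G$ lifts to $CH^2(X_F)$, and the lift extends to $z\in CH^2(B\times X)$. The class $z_0$ is algebraically equivalent to $z_\eta$ over $\FF$, so it lies in $A^2(X)$. The morphism $b\mapsto\phi(z_b-z_0)$ sends $\eta$ to $\eta-\phi(z_0)$, so it is a translation. It fixes $0$, so it is the identity.
\end{proof}

\begin{rema}
For $CH_0(X)=\Z$, the sufficiency of these conditions is \cite[Thm.~5.4]{CT}. Voisin \cite{V} proved that a universal cycle is necessary when $H^*(X(\C),\Z)$ is torsion-free and the K\"unneth components of the diagonal are algebraic.
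\end{rema}

\section{The case of positive characteristic}\label{secp}

Let $F$ have characteristic $p>0$. Recall that $\FF$ is a separable closure. By Proposition \ref{cone} and Lemma \ref{replace}, the sequence \eqref{eqmain} holds once the cone of $\mu$ has uniquely $p$-divisible cohomology. Proposition \ref{MH} holds as it stands.

\subsection{Perfect fields}
Here one more summand is needed. Put
$$W=\varinjlim_rH^0(\X,W_r\Omega^2_{\log}).$$

\begin{theo}
Let $F$ be perfect and let $X$ be any $F$-variety. The exact sequence \eqref{eqmain} holds with $\cS\oplus W$ in place of $\cS$, where $R(X)$ is the image of $(I(\X)\otimes\Q)^G$ in $H^1(G,\cS\oplus W)$.
\end{theo}

\begin{proof}
Over an algebraically closed field, (P3) also holds for $\ell=p$ (\cite{GS}, see also \cite{K16}). So (P1) and Lemma \ref{trunc} give $D\Lt\Q_p/\Z_p=W[-2]$. We obtain a triangle
$$W[-3]\to D\to D\otimes\Z[1/p],$$
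whose first map is an isomorphism modulo $p$. Adding it to $\mu$ gives a morphism $(\cS\oplus W)[-3]\to D$. We have $\cS\Lt\Z/p=0$, because $\FF^\times$ is uniquely $p$-divisible, and $W\Lt\Z/\ell=0$ for $\ell\neq p$. With Proposition \ref{cone}, this shows that the morphism is an isomorphism modulo every prime. Apply Lemma \ref{replace} and Proposition \ref{formal}.
\end{proof}

\subsection{Arbitrary fields}
Over an imperfect field $\FF^\times$ is not $p$-divisible, and the argument must change.

\begin{theo}\label{imperfect}
Let $X$ be an $F$-variety with $CH_0(X_\Omega)=\Z$ and
$$H^0(X,\Omega^1_{X/F})=H^0(X,\Omega^2_{X/F})=H^1(X,\cO_X)=0.$$
Then \eqref{eqmain} is exact, with $R(X)=0$. If moreover $\Pic(\X)$ is torsion-free, $\Br(\X)$ is $p$-primary and $\Am(X)=0$, one has the exact sequence \eqref{star}.
\end{theo}

Separably rationally connected varieties satisfy the hypotheses of the first sentence (\cite[IV.3]{Ko}, \cite{Go}).

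\begin{proof}
Put $k=\FF$, let $k^a$ be an algebraic closure of $k$, and let $Y=X_{k^a}$. Since $H^1(X,\cO_X)=0$, the Picard scheme is \'etale. So $\Pic(\X)=\Pic(Y)$, and this group is finitely generated. We show that $\mu\Lt\Z/p$ is an isomorphism.

\emph{Step 1: $\Pic(Y)[p]=0$, and $c_1\colon\Pic(Y)\otimes k^a\to H^1(Y,\Omega^1_{Y/k^a})$ is injective.} This is a classical argument. Let $Z^1$ be the sheaf of closed 1-forms, $\iota\colon Z^1\to\Omega^1$ the inclusion, and $\mathsf C$ the Cartier operator. There are exact sequences of \'etale sheaves on $Y$,
\begin{gather*}
0\to\Gm\xrightarrow{p}\Gm\to\Omega^1_{\log}\to0,\\
0\to\Omega^1_{\log}\to Z^1\xrightarrow{\iota-\mathsf C}\Omega^1\to0.
\end{gather*}
As $H^0(\Omega^1)=0$, they show that $\Pic(Y)[p]=0$ and that $\Pic(Y)/p$ embeds in the kernel of $\iota-\mathsf C$ on $H^1(Z^1)$. As $\Omega^1/Z^1\subset\Omega^2$ has no sections, $\iota$ is injective on $H^1$. Let the $x_i\in\Pic(Y)/p$ be independent over $\mathbb F_p$, and suppose that $\sum\lambda_ix_i=0$ is a shortest nontrivial relation in $H^1(Z^1)$, with $\lambda_1=1$. Applying $\mathsf C$ and using the injectivity of $\iota$ gives $\sum\lambda_i^{1/p}x_i=0$. By minimality all $\lambda_i$ lie in $\mathbb F_p$, a contradiction. This proves Step 1.

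The groups $\Tor(-,k^\times)$ are torsion of order prime to $p$, and $S$ has no $p$-torsion. Hence $\cS\Lt\Z/p=S/p$.

\emph{Step 2: $H^1(\X,\K_2)$ has no $p$-torsion, and $D\Lt\Z/p=(H^1(\X,\K_2)/p)[-3]$.} The sheaf $\Omega^2_{\X}$ of absolute 2-forms has a filtration with successive quotients
$$\Omega^2_k\otimes_k\cO_{\X},\qquad\Omega^1_{\X/k}\otimes_k\Omega^1_k,\qquad\Omega^2_{\X/k}.$$
So $H^0(\X,\Omega^2_{\X})=\Omega^2_k$. Restricting to a $k$-point, we find $H^0(\X,\Omega^2_{\log})=\Omega^2_{k,\log}$. That point also splits the cone defining $C_X(2)$. By (P1), the complex $C_X(2)\Lt\Z/p$ therefore has no cohomology in degrees $\leq2$. Thus $H^q(C_X(2))$ is $p$-divisible for $q\leq2$ and has no $p$-torsion for $q\leq3$. This proves Step 2.

\emph{Step 3: $S/p\to H^1(\X,\K_2)/p$ is injective.} It is enough to prove this after composing with $\dlog\colon H^1(\X,\K_2)/p\to H^1(\X,\Omega^2_{\X})$. Let $\Phi$ be the kernel of $\Omega^2_{\X}\to\Omega^2_{\X/k}$. The composite factors through $H^1(\X,\Phi)$. This group injects into $H^1(\X,\Omega^2_{\X})$, since $\Omega^2_{\X/k}$ has no sections. Projecting to the middle quotient of the filtration, we obtain up to sign the map
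\begin{gather*}
\Pic(\X)/p\otimes k^\times/p\to H^1(\X,\Omega^1_{\X/k})\otimes_k\Omega^1_k,\\
x\otimes t\mapsto c_1(x)\otimes\dlog t.
\end{gather*}
It is injective, by Step 1 and because $\dlog$ is injective on $k^\times/p$.

\emph{Step 4: $I(\X)$ is torsion.} This is the argument of Bloch and Srinivas \cite{BS}. Purely inseparable extensions do not change $I\otimes\Q$, so we may work on $Y$. With rational coefficients, the diagonal is the sum of $Y\times y$, for a point $y$, and a cycle which comes from $Z\times Y$, where $Z$ is a smooth projective alteration of a divisor of $Y$. Let these correspondences act on $\bH^3(Y,\Q(2))$. The first acts through $\bH^3(k^a,\Q(2))=0$. The second acts through the Gysin map from $\bH^1(Z,\Q(1))=H^0(Z,\Gm)\otimes\Q$, whose image is decomposable.

By Steps 2 and 3, the group $I(\X)$ has no $p$-torsion. By Step 4 it follows that $I(\X)/p=0$, so the map of Step 3 is bijective. Hence $\mu\Lt\Z/p$ is an isomorphism, and \eqref{eqmain} is exact. Step 4 also gives $R(X)=0$. Under the further hypotheses we have $\cS=S$ and $\cM(X)=\cH(X)$.
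\end{proof}

\begin{thebibliography}{CT95}

\bibitem[BS]{BS} S. Bloch, V. Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983).

\bibitem[CT95]{CT95} J.-L. Colliot-Th\'el\`ene, Birational invariants, purity and the Gersten conjecture, Proc. Sympos. Pure Math. 58, Part 1 (1995).

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, Descente galoisienne sur le second groupe de Chow~: mise au point et applications, Doc. Math., Extra Volume Merkurjev (2015); arXiv:1302.3215.

\bibitem[CTK]{CTK} J.-L. Colliot-Th\'el\`ene, B. Kahn, Cycles de codimension 2 et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis, J. K-Theory 11 (2013).

\bibitem[CTR]{CTR} J.-L. Colliot-Th\'el\`ene, W. Raskind, $\K_2$-cohomology and the second Chow group, Math. Ann. 270 (1985).

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, La $R$-\'equivalence sur les tores, Ann. Sci. \'Ec. Norm. Sup. 10 (1977).

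\bibitem[CTV]{CTV} J.-L. Colliot-Th\'el\`ene, C. Voisin, Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere, Duke Math. J. 161 (2012).

\bibitem[EKV]{EKV} H. Esnault, B. Kahn, E. Viehweg, Coverings with odd ramification and Stiefel--Whitney classes, J. reine angew. Math. 441 (1993).

\bibitem[Go]{Go} F. Gounelas, The first cohomology of separably rationally connected varieties, C. R. Math. Acad. Sci. Paris 352 (2014).

\bibitem[GS]{GS} M. Gros, N. Suwa, Application d'Abel--Jacobi $p$-adique et cycles alg\'ebriques, Duke Math. J. 57 (1988).

\bibitem[K96]{K96} B. Kahn, Applications of weight-two motivic cohomology, Doc. Math. 1 (1996).

\bibitem[K99]{K99} B. Kahn, Motivic cohomology of smooth geometrically cellular varieties, Proc. Sympos. Pure Math. 67 (1999).

\bibitem[K12]{K12} B. Kahn, Classes de cycles motiviques \'etales, Algebra Number Theory 6 (2012).

\bibitem[K16]{K16} B. Kahn, The Brauer group and indecomposable $(2,1)$-cycles, Compos. Math. 152 (2016).

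\bibitem[K17]{K17} B. Kahn, Torsion order of smooth projective surfaces, Comment. Math. Helv. 92 (2017).

\bibitem[Ko]{Ko} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.

\bibitem[KT]{KT} A. Kresch, Yu. Tschinkel, Invariants in equivariant birational geometry, arXiv:2602.23998.

\bibitem[Le]{Le} F. Lecomte, Rigidit\'e des groupes de Chow, Duke Math. J. 53 (1986).

\bibitem[SY]{SY} K. Sato, T. Yamazaki, Torsion birational motives of surfaces and unramified cohomology, arXiv:2309.00430.

\bibitem[STZ]{STZ} F. Scavia, Yu. Tschinkel, Zh. Zhang, Birational invariance of higher Amitsur groups, arXiv:2605.02763.

\bibitem[Voe]{Voe} V. Voevodsky, On motivic cohomology with $\Z/l$-coefficients, Ann. of Math. 174 (2011).

\bibitem[V]{V} C. Voisin, Unirational threefolds with no universal codimension 2 cycle, Invent. Math. 201 (2015).

\end{thebibliography}

\end{document}
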